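\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\Box$\medskip}

\title{\bf A short proof of the Hamilton decomposition theorem for line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Herke, Maenhaut and Smith showed that a regular graph has a Hamilton decomposable line graph if it is Hamiltonian and of even degree, or has a Hamiltonian $3$-factor and is of odd degree. This includes a conjecture of Bermond. We give a short, self-contained proof that uses one switching lemma and one construction for each parity of the degree.
\end{abstract}

\section{Introduction}

The vertices of the {\em line graph} $L(G)$ are the edges of $G$, two being adjacent when they share an end. A graph is {\em Hamilton decomposable} if its edges can be partitioned into Hamilton cycles. Kotzig \cite{Kot} proved that the Hamiltonian cubic graphs are exactly the cubic graphs with Hamilton decomposable line graphs. We give a new proof of the following extension of one direction of his result, which is due to Bryant, Herke, Maenhaut and Smith \cite{BHMS}.

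\begin{theorem}\label{main}
Let $G$ be a finite simple $d$-regular graph. Suppose that $d$ is even and $G$ has a Hamilton cycle, or that $d$ is odd and $G$ has a Hamiltonian $3$-factor. Then $L(G)$ is Hamilton decomposable.
\end{theorem}

The theorem implies Bermond's conjecture \cite{Ber} that Hamilton decomposability passes from a graph to its line graph. Before \cite{BHMS}, Jaeger \cite{Jae} had settled the conjecture for $d=4$, and Muthusamy and Paulraja \cite{MP} for $d\equiv0\pmod 4$. The latter paper also shows that, for Hamiltonian $G$ of even degree, $L(G)$ is an edge-disjoint union of Hamilton cycles and one $2$-factor. A Hamilton cycle in $G$ is not necessary when $d\geq4$ \cite{BMS}. Whether one is sufficient for odd $d$ is left open in \cite{BHMS,BMS}, and we do not settle this.

The proof in \cite{BHMS} uses a directed $2$-factorisation of $G$ to label the cliques of $L(G)$, builds $2$-factors one clique at a time, and merges their cycles by switching along a Hamilton cycle of $G$. We keep this framework, together with the device of identifying the two edges of a $2$-factor at a vertex. There, the merging is done by a list of ``connectors'' that are verified case by case. Fourteen small degrees are treated separately, several of them by long tables.

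We need much less switching, because we arrange that at each vertex of $G$ at most two of the $2$-factors can require it. Most edges of each clique come from lifting a cycle decomposition of a doubled complete graph. For even degree, a maximum cut of $G$ minus the Hamilton cycle lets three $2$-factors deal with all the remaining edges. For odd degree, we attach almost every unwanted cycle at just one place, after which it needs no switching. These constructions cover every $d\geq8$.

Section \ref{switch} contains the switching lemma and two lemmas on vertex partitions. Section \ref{lifts} reduces the two cases of the theorem to decompositions of doubled complete graphs, which are supplied in Section \ref{designs}. Section \ref{small} treats $d\leq7$. Theorem \ref{main} is the combination of Lemmas \ref{even}, \ref{odd}, \ref{evendesign}, \ref{odddesign} and \ref{smalllemma}.

We quote only two classical results. The first is K\H{o}nig's theorem that a regular bipartite graph has a $1$-factorisation. The second is Walecki's theorem (see \cite{Als}) that $K_n$ decomposes into Hamilton cycles and, if $n$ is even, one $1$-factor.

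\section{From linked colourings to Hamilton decompositions}\label{switch}

Fix a Hamilton cycle $C$ of $G$, and call the other edges of $G$ {\em chords}. Let $a_v$ and $b_v$ be the edges of $C$ at a vertex $v$. The edges of $G$ at $v$ form a clique $L_v$ of $L(G)$, and these cliques partition the edges of $L(G)$.

Form $L^*_v$ from $L_v$ by identifying $a_v$ and $b_v$ to a new vertex $\infty_v$, keeping all edges. Thus $\infty_v$ has a loop, and is joined twice to each chord at $v$. Let $L^*=\bigcup_vL^*_v$, a multigraph whose vertices are the chords and the $\infty_v$. Loops and pairs of parallel edges count as cycles.

By a {\em colouring} we mean an assignment of $d-1$ colours to the edges of $L^*$ in which every colour class is a $2$-factor. It is {\em linked} if every monochromatic cycle contains some $\infty_v$. A colour is {\em critical at $v$} if its cycle through $\infty_v$ also contains $\infty_w$ for some $w\neq v$. Let $\Pi_v$ be the multigraph on the set of colours that has, for each chord $x$ at $v$, an edge joining the colours of the two edges $\infty_vx$.

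The switch in the next proof is the one behind \cite[Lemma 2.2(0) and Lemma 2.4]{BHMS}.

\begin{lemma}\label{merge}
Suppose there is a linked colouring such that, for every $v$, each component of $\Pi_v$ contains at most one colour that is critical at $v$. Then $L(G)$ is Hamilton decomposable.
\end{lemma}

\begin{proof}
The colour of the loop at $\infty_v$ is isolated in $\Pi_v$, and every other colour has degree $2$. Orient each cycle of $\Pi_v$ cyclically. If the edge for the chord $x$ goes from $\gamma$ to $\delta$, give $a_vx$ colour $\gamma$ and $b_vx$ colour $\delta$. Give $a_vb_v$ the colour of the loop, and let all other edges of $L_v$ keep their colours. Each colour now has degree $1$ in $L_v$ at both $a_v$ and $b_v$. So we have a $2$-factorisation of $L(G)$, and each of its cycles has an edge of $C$ among its vertices.

Choose the orientations so that the total number of monochromatic cycles is least, and suppose some colour $\gamma$ is not a Hamilton cycle. Since $C$ is connected, there is a $v$ for which $a_v$ and $b_v$ lie on different cycles of colour $\gamma$. In particular, $\gamma$ is critical at $v$.

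Reverse the cycle of $\Pi_v$ through $\gamma$. In each colour on that cycle, two edges $a_vx,b_vy$ are replaced by $a_vy,b_vx$. In colour $\gamma$ this merges two cycles. Any other colour on the cycle is not critical at $v$, so it contains a path $a_v,x,\ldots,y,b_v$, and the change merely reverses the interior of this path. The total number of cycles has decreased, a contradiction.
\end{proof}

The next lemma is a special case of \cite[Lemma 2.3]{BHMS}.

\begin{lemma}\label{two}
Given a $1$-factor and a $2$-factor of a graph, there is a vertex partition $\{U_1,U_2\}$ such that every edge of the $1$-factor and every cycle of the $2$-factor meets both parts.
\end{lemma}

\begin{proof}
Pick an edge from each cycle of the $2$-factor. Together with the $1$-factor these edges form a union of two matchings, which is bipartite.
\end{proof}

Without the $1$-factor we can handle all the factors of a $2$-factorisation at once, provided we may choose the factorisation. The path reversal below is the usual argument for orienting mixed Eulerian graphs (see \cite{FF}).

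\begin{lemma}\label{cut}
Every $2k$-regular graph has a $2$-factorisation and a vertex partition $\{U_1,U_2\}$ such that every cycle of every factor meets both parts.
\end{lemma}

\begin{proof}
Let $\{U_1,U_2\}$ be a maximum cut. Call an edge {\em crossing} if it joins the two parts, and {\em inner} otherwise. For every vertex set $S$,
\begin{equation}\label{cutcond}
\text{at least half of the edges with exactly one end in $S$ are crossing,}
\end{equation}
since otherwise moving each vertex of $S$ to the other part would enlarge the cut.

Orient the inner edges acyclically, and then orient the crossing edges so as to minimise $\sum_v|\deg^+(v)-\deg^-(v)|$. Suppose $\deg^+(v)>\deg^-(v)$ for some $v$, and let $S$ be the set of vertices reachable from $v$ by directed paths of crossing edges. No $w\in S$ has $\deg^+(w)<\deg^-(w)$, for then reversing such a path from $v$ to $w$ would reduce the sum (all degrees being even). Hence more edges leave $S$ than enter it. But no crossing edge leaves $S$, contrary to (\ref{cutcond}).

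So every vertex has indegree and outdegree $k$. Apply K\H{o}nig's theorem to the bipartite graph with an edge $u'v''$ for each arc $uv$. This splits the arcs into $k$ directed $2$-factors, and no directed cycle consists of inner edges.
\end{proof}

\section{Linked colourings from decompositions of $2K_{k+1}$}\label{lifts}

Write $d=2k+2$ or $d=2k+3$. If $d$ is odd, we take $C$ in the given $3$-factor and let $F$ be the $1$-factor formed by its other edges. If $d$ is even, let $F=\emptyset$. The graph $G'=G-E(C)-F$ is $2k$-regular. Take a $2$-factorisation $\{F_j:j\in\Z_k\}$ of $G'$ as in Lemma \ref{cut}, and orient its cycles.

When working in $L^*_v$ we write $\infty$ for $\infty_v$, $j^+$ for the edge of $F_j$ entering $v$, $j^-$ for the edge of $F_j$ leaving $v$, and $c$ for the edge of $F$ at $v$. A bar interchanges $j^+$ and $j^-$. Square brackets denote paths and round brackets denote cycles. Let $I$ consist of the loop at $\infty$ and the $k$ edges $j^+j^-$.

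Colours assigned to the edges of the graphs $L^*_v$ form a colouring whenever each colour has the following property.
\begin{itemize}
\item[$(*)$] Its degree at $\infty$ is $2$. For each $j$, its degrees in $L^*_v$ at $j^+$ and $j^-$ are independent of $v$ and have sum $2$. For each $uv\in F$, its degrees at $c$ in $L^*_u$ and $L^*_v$ have sum $2$.
\end{itemize}

Let $N=\Z_k\cup\{\infty\}$, and let $2K_N$ be the multigraph with two edges between any two elements of $N$. A {\em signing} gives a sign to each edge not incident with $\infty$, so that parallel edges have opposite signs. As in the standard double cover of a signed graph, each edge has two {\em lifts} in $L^*_v$:
\begin{itemize}
\item a positive edge $ij$ lifts to $i^+j^+$ and $i^-j^-$;
\item a negative edge $ij$ lifts to $i^+j^-$ and $i^-j^+$;
\item an edge $\infty i$ lifts to $\infty i^+$ and $\infty i^-$.
\end{itemize}
The lifts use every edge of $L^*_v$ once, except for $I$ and the edges at $c$. A cycle through $\infty$ lifts to two cycles through $\infty$, which are interchanged by the bar. Each contains exactly one of $i^+,i^-$ for every $i\in\Z_k$ on the original cycle.

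\subsection{Even degree}

\begin{lemma}\label{even}
Let $d=2k+2$ with $k\geq3$. Suppose $2K_N$ has a signing and a Hamilton decomposition $\{H_1,\ldots,H_k\}$ such that
\begin{itemize}
\item[$(1)$] $H_1=(\infty,0,1,\ldots,k-1)$, and its signed edges are all negative; and
\item[$(2)$] there is a path from $0^-$ to $(k-1)^+$ in the graph formed by joining the two neighbours of $\infty$ in each lift of each of $H_2,\ldots,H_k$.
\end{itemize}
Then $L(G)$ is Hamilton decomposable.
\end{lemma}

\begin{proof}
Give each of the $2k-2$ lifts of $H_2,\ldots,H_k$ its own colour, the same at every vertex. The cycles of these colours contain exactly one $\infty_v$ each, so these colours are never critical. The remaining edges of $L^*_v$ are those of $I$,
$$M=\{\infty0^-,\ 0^+1^-,\ 1^+2^-,\ \ldots,\ (k-2)^+(k-1)^-,\ (k-1)^+\infty\}$$
and $\overline M$. Let $\{U_1,U_2\}$ be the partition from Lemma \ref{cut}. We use three more colours $1,2,3$. For $i=1,2$, colour $i$ takes $M$ at the vertices of $U_i$ and $I$ at the other vertices. Colour $3$ takes $\overline M$ everywhere. By $(*)$ this is a colouring.

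Suppose a cycle of colour $1$, $2$ or $3$ avoids every $\infty_v$. Each of its edges joins an entering chord to a leaving chord, so it describes a directed closed trail in $G'$. Follow the index $j\in\{0,\ldots,k-1\}$ of the factor $F_j$ along this trail. It is unchanged by an edge of $I$, increased by an edge of $M$, and decreased by an edge of $\overline M$. No colour uses both $M$ and $\overline M$, so only edges of $I$ occur. The trail is therefore a cycle of some $F_j$ that misses $U_1$ or $U_2$, which is impossible. Hence the colouring is linked.

Only the colours of $M$ and $\overline M$ can be critical at $v$. The colour of $M$, together with the colours of the lifts that form the path in $(2)$, is a cycle of $\Pi_v$. This component does not contain the colour of $\overline M$, so Lemma \ref{merge} applies.
\end{proof}

\subsection{Odd degree}

Step 1 of the next proof adapts a recolouring used in \cite[Section 5.1]{BHMS} for degree $4$.

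\begin{lemma}\label{odd}
Let $d=2k+3$ with $k\geq3$. Suppose $2K_N$ has a decomposition into cycles $H_j$, $j\in N$, with $V(H_j)=N\setminus\{j\}$ and $H_\infty=(0,1,\ldots,k-1)$. Suppose also that for each $j\in\Z_k$ an edge $\infty j'$ of $H_j$ is marked, and that
\begin{itemize}
\item[$(1)$] $0'=1$;
\item[$(2)$] for each $j\in\Z_k\setminus\{0\}$, apart from at most one exceptional pair $\{s,t\}$ with $s'=t$ and $t'=s$, one of the cycles contains a path $Q_j=[\infty,j,j']$; and
\item[$(3)$] the marked edges and the paths $Q_j$ are pairwise edge-disjoint.
\end{itemize}
Then $L(G)$ is Hamilton decomposable.
\end{lemma}

\begin{proof}
Choose a signing in which $H_\infty$ has an odd number of negative edges. The lifted edges of $H_\infty$ then form two paths from $0^+$ to $0^-$, interchanged by the bar, each containing exactly one of $i^+,i^-$ for every $i\neq0$. We call these paths the lifts of $H_\infty$. For each $j\in N$, give the two lifts of $H_j$ two colours, the same at every vertex, and call them the {\em $j$-colours}. This makes $2k+2=d-1$ colours.

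For each $j\in\Z_k$, use Lemma \ref{two} to {\em select} one of the two $j$-colours at every vertex, so that both selections occur on every edge of $F$ and on every cycle of $F_j$. At each vertex, select also the $\infty$-colour that contains the same one of $1^+,1^-$ as the selected $0$-colour. For $j\in\Z_k$, give $[j^+,c,j^-]$ the selected $j$-colour and give $j^+j^-$ the other $j$-colour. Give the cycle $(\infty,c)$ the selected $\infty$-colour and give the loop the other one. By $(*)$ this is a colouring.

A $j$-colour has two kinds of cycle. For each $v$ it has a {\em local} cycle, which lies in $L^*_v$ and contains $\infty_v$. It also has a {\em stray} cycle running along each cycle of $F_j$ (of $F_0$ if $j=\infty$). We {\em join at $v$} in a colour when we exchange an edge of its local cycle at $v$ and an edge of its stray cycle for two edges that merge the two cycles.

We make joins in three steps. By $(3)$, the recolourings involve pairwise disjoint sets of edges, so they can all be carried out. Each local cycle will be joined at most once.

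\medskip\noindent{\bf Step 1: the $j$-colours, for each $j$ that has a path $Q_j$.}
Let $[\infty,x,y]$ be the lift of $Q_j$ with $x=j^-$. Let $\alpha$ be its colour, and let $\bar\alpha$ be the colour of $[\infty,\bar x,\bar y]$. Let $\beta$ and $\bar\beta$ be the colours of the lifts $\infty y$ and $\infty\bar y$ of the marked edge of $H_j$. These are the two $j$-colours.

Both selections occur on each cycle of $F_j$. So on each such cycle we can choose an arc $e$, from $u$ to $w$ say, such that $x\bar x$ has colour $\beta$ at $u$ and colour $\bar\beta$ at $w$. Recolour five edges of $L^*_u$ as follows.
$$
\begin{array}{llcl}
\alpha:&[\infty,x,y]&\longrightarrow&[\infty,y]\\
\bar\alpha:&[\infty,\bar x]&\longrightarrow&[\infty,x,\bar x]\\
\beta:&[\infty,y],\ [x,\bar x]&\longrightarrow&[\infty,\bar x],\ [x,y]
\end{array}
$$
In $L^*_w$ do the same with barred and unbarred symbols interchanged.

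The chord $e$ is $x$ at $u$ and $\bar x$ at $w$. Thus, in each of $\alpha$ and $\bar\alpha$, the only effect is to suppress the vertex $e$ in one place and insert it into an edge in another. We have also joined in colour $\beta$ at $u$ and in colour $\bar\beta$ at $w$. So every stray cycle of a $j$-colour is joined exactly once.

\medskip\noindent{\bf Step 2: the $0$-colours and the $\infty$-colours.}
At any vertex, the selected $0$-colour contains a lift $\infty y$ of the marked edge $\infty1$. The selected $\infty$-colour contains an edge $yz$ with $z\in\{0^+,0^-\}$. The cycle $(\infty,y,z,c)$ alternates between these two colours, and interchanging them on it makes a join in both. Do this at two vertices of each cycle of $F_0$, one for each selection. Every stray cycle of these four colours is joined exactly once.

\medskip\noindent{\bf Step 3: the $s$-colours and the $t$-colours, if the exceptional pair exists.}
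At any vertex $v$, the selected $s$-colour contains a lift $\infty y$ of its marked edge, with $y\in\{t^+,t^-\}$. Likewise the selected $t$-colour contains a lift $\infty z$ of its marked edge, with $z\in\{s^+,s^-\}$. The cycle $(\infty,y,c,z)$ alternates between these two colours, and interchanging them on it makes a join in both. Say that $v$ {\em serves} the two stray cycles involved.

Every stray cycle of these four colours is served by some vertex. Take a minimal set $S$ of vertices that serves them all, and make the interchange at each vertex of $S$. By minimality, for each $v\in S$, at least one of the two cycles served by $v$ is joined only at $v$.

\medskip
Every stray cycle has now been joined, so the colouring is linked. A colour is critical at $v$ only if one of its stray cycles was joined both at $v$ and at another vertex. This happens only in Step 3, and for at most one colour at each $v$. Lemma \ref{merge} completes the proof.
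\end{proof}

\section{The decompositions of $2K_{k+1}$}\label{designs}

\begin{lemma}\label{evendesign}
For every $k\geq3$ there are a signing and a decomposition as in Lemma \ref{even}.
\end{lemma}

\begin{proof}
For $k=3$ take $H_1=(\infty,0,1,2)$, $H_2=(\infty,0,2,1)$ and $H_3=(\infty,1,0,2)$. Make the edges $01,12$ of $H_1$ and the edge $02$ of $H_3$ negative. The lifts $(\infty,0^-,2^-,1^-)$ and $(\infty,1^-,0^-,2^+)$ give the path $[0^-,1^-,2^+]$.

Now let $n=k+1\geq5$. Take a decomposition of $K_n$ into Hamilton cycles and a set $M$, where $M$ is a $1$-factor if $n$ is even and is empty otherwise. Let $H_1$ be one of the cycles. If $w_1,\ldots,w_5$ are consecutive on $H_1$, then $w_1w_3$ and $w_3w_5$ are not both in $M$. So $H_1$ has three consecutive vertices of which no two are joined in $M$. Name the vertices so that $H_1=(\infty,0,\ldots,k-1)$ and these three are $k-1,\infty,0$.

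Choose a permutation $\sigma\neq1$ that fixes these three vertices, as follows. If $n$ is odd, transpose two other vertices. If $n$ is even, write $M=\{p_iq_i:i\in\Z_{n/2}\}$ with the three vertices among the $p_i$, and let $\sigma(p_i)=p_i$ and $\sigma(q_i)=q_{i+1}$. In this case $M\cup\sigma(M)$ is a Hamilton cycle. In both cases, the decomposition and its image under $\sigma$ together give a Hamilton decomposition of $2K_N$.

The cycle $H_2=\sigma(H_1)$ also contains $[k-1,\infty,0]$. It has an edge $e$ whose ends are not adjacent in $H_1$, because a non-trivial automorphism of a cycle cannot fix two adjacent vertices. Take a signing in which the signed edges of $H_1$ are negative. By exchanging the signs of $e$ and its parallel edge if necessary, we may assume that $H_2$ has an odd number of negative edges. Then in one lift of $H_2$ the neighbours of $\infty$ are $0^-$ and $(k-1)^+$.
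\end{proof}

\begin{lemma}\label{odddesign}
For every $k\geq3$ there is a decomposition as in Lemma \ref{odd}.
\end{lemma}

\begin{proof}
Let $P_j=[j,j+1,j-1,j+2,j-2,\ldots]$ be Walecki's Hamilton path on $\Z_k$. It ends at $j+\lceil k/2\rceil$, and its edges are the pairs with sum $2j$ or $2j+1$. Let $R_j$ be the cycle obtained by deleting the first vertex of $P_j$ and joining both ends of the remaining path to $\infty$. Mark the edge $\infty(j+1)$ of $R_j$. Let $H_\infty=(0,1,\ldots,k-1)$.

Suppose $k$ is even, and put $H_j=R_j$ for all $j\in\Z_k$. The paths $P_j$ cover each pair twice, and their first edges form $H_\infty$. Each element of $\Z_k$ is joined twice to $\infty$. So we have a decomposition of $2K_N$. The path $P_{j+k/2}$ is $P_j$ reversed, so $H_{j+k/2}$ contains $Q_j=[\infty,j,j+1]$. No exceptional pair is needed.

Suppose $k=2m+1$. For $1\leq j\leq m$ put $H_j=R_j$, and let $H_{-j}$, with its marked edge, be the image of $H_j$ under $i\mapsto-i$. Put
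$$H_0=(\infty,1,-2,3,\ldots,\pm m,\mp m,\ldots,-3,2,-1),$$
and mark its edge $\infty1$. The edges of $H_0-\infty$ are $\{m,-m\}$ and the pairs with sum $\pm1$ that avoid $0$.

The paths $P_1,\ldots,P_m$ cover once each pair whose sum is not $1$, and their negatives cover once each pair whose sum is not $-1$. So the edges within $\Z_k$ left over by the cycles $H_{\pm1},\ldots,H_{\pm m}$ are one copy of each pair with sum $\pm1$, and the deleted edges $\pm\{j,j+1\}$ for $1\leq j\leq m$. The deleted edges include $\{m,-m\}$ twice. These leftover edges are exactly those of $H_\infty$ and $H_0-\infty$. In $H_1,\ldots,H_m$ the neighbours of $\infty$ are the elements other than $1$, and in $H_{-1},\ldots,H_{-m}$ they are the elements other than $-1$. So again we have a decomposition of $2K_N$.

Since $m+1=-m$, we can take $\{m,-m\}$ as the exceptional pair. For $1\leq j<m$ the path $-P_{m-j}$ is $P_j$ reversed. Hence $H_{j-m}$ contains $Q_j=[\infty,j,j+1]$, and $H_{m-j}$ contains $Q_{-j}=-Q_j$.

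In both cases a cycle contains at most one of the paths $Q_j$. If it contains one, then it has length $k\geq4$, its marked edge is its first edge, and the path consists of its last two edges. This gives condition $(3)$.
\end{proof}

\section{Small degrees}\label{small}

The colourings below for $d=4$ and $d=5$, and the one used on $S$ for $d=6$, are taken from \cite[Section 5]{BHMS}. The colouring for $d=3$ is Kotzig's construction.

\begin{lemma}\label{smalllemma}
Theorem \ref{main} holds for $d\leq7$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{lifts}. If $d=2$, then $L(G)$ is a cycle. In each other case we give a colouring to which Lemma \ref{merge} applies.

\medskip\noindent{\bf Degree 3.}
Give one colour to the loop and the other to $(\infty,c)$, making opposite choices at the two ends of each edge of $F$. The colouring is linked and no colour is critical.

\medskip\noindent{\bf Degree 4.}
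Give $I$, $(\infty,0^+)$ and $(\infty,0^-)$ colours $1$, $2$ and $3$. On each cycle of $F_0$ choose an arc, from $u$ to $w$ say, and recolour as follows. At $u$, give $[0^+,\infty,0^-]$, $(\infty,0^+,0^-)$ and the loop colours $1$, $2$ and $3$. At $w$, give them colours $1$, $3$ and $2$. The result is a linked colouring, and only colour $1$ can be critical.

\medskip\noindent{\bf Degree 5.}
Apply Lemma \ref{two} to $F$ and $F_0$. At the vertices of $U_1$, give
$$I,\qquad[0^+,\infty,c,0^-],\qquad(\infty,0^+,c),\qquad(\infty,0^-)$$
colours $1,2,3,4$. At the vertices of $U_2$, give their barred images colours $2,1,4,3$. By $(*)$ this is a colouring. It is linked because each cycle of $F_0$ meets both parts. At each vertex only the colour of the path can be critical.

\medskip\noindent{\bf Degree 6.}
Write $x=0^+$ and $y=1^+$. Let $S$ be a minimal set of vertices that meets every cycle of $F_0$ and of $F_1$. At each vertex $v$, give $(\infty,x,y)$ colour $5$ and let $M=\{\infty x,\infty y,\bar x\bar y\}$. Divide the other edges of $L^*_v$ among colour $3$, colour $4$ and a set $T_v$ as follows.
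$$
\begin{array}{l|lll}
&\text{colour }3&\text{colour }4&T_v\\ \hline
v\in S&[x,\bar y,\infty,\bar x]&[y,\bar x,\infty,\bar y]&\text{loop},\ x\bar x,\ y\bar y\\
v\notin S&(\infty,\bar y),\ x\bar x&(\infty,\bar x),\ y\bar y&\text{loop},\ x\bar y,\ y\bar x
\end{array}
$$
Every cycle of colour $3$, $4$ or $5$ contains some $\infty_v$. By minimality, each $v\in S$ is the only vertex of $S$ on its cycle of $F_0$ or on its cycle of $F_1$. So colours $3$ and $4$ are never both critical at the same vertex.

The sets $T_v$ pair entering edges with leaving edges, and so they divide $G'$ into directed closed trails. Each trail has at least three edges, so it has two from the same $F_j$. For each trail, pair the heads of two such edges. The pairs form two matchings, one for each $j$, so there is a partition $\{U_1,U_2\}$ that splits every pair. For $i=1,2$, let colour $i$ take $M$ on $U_i$ and $T_v$ elsewhere. By $(*)$ we have a colouring.

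Suppose a cycle of colour $i\in\{1,2\}$ avoids every $\infty_v$. It describes a closed trail in $G'$, and none of its edges joins two entering chords. Counting heads and tails shows that none joins two leaving chords, so it uses no edge $\bar x\bar y$. It is therefore one of the trails determined by the $T_v$, and it avoids $U_i$, a contradiction. Hence the colouring is linked.

Finally, colour $5$ and the colour of $T_v$ are not critical at $v$. Colour $5$ and the colour of $M$ form a component of $\Pi_v$, so the condition of Lemma \ref{merge} holds.

\medskip\noindent{\bf Degree 7.}
Start with the colouring defined before Step 1 in the proof of Lemma \ref{odd}, using the $2$-cycles $H_0=(\infty,1)$, $H_1=(\infty,0)$ and $H_\infty=(0,1)$. At each vertex there are $x\in\{0^+,0^-\}$ and $y\in\{1^+,1^-\}$ such that the selected $0$-, $1$- and $\infty$-colours consist of
$$(\infty,y)\cup[x,c,\bar x],\qquad(\infty,x)\cup[y,c,\bar y],\qquad(\infty,c)\cup[x,y,\bar x].$$
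There are edge-disjoint cycles $(\infty,y,\bar x,c)$ and $(\infty,x,y,c)$ that alternate between the third of these colours and, respectively, the first and the second. Interchange the colours on the first cycle at two vertices of each cycle of $F_0$, one for each selection of a $0$-colour. Do likewise with the second cycle, $F_1$ and the $1$-colours.

Every stray cycle of a $0$-colour or a $1$-colour is then joined exactly once. At a vertex where one or both interchanges are made, the selected $\infty$-colour becomes
$$[x,y,\infty,c,\bar x],\qquad[x,\infty,c,y,\bar x]\qquad\text{or}\qquad[x,\infty,y,c,\bar x].$$
Each of these is a path from $0^+$ to $0^-$ through $\infty$, and each $\infty$-colour takes such a form somewhere on every cycle of $F_0$. So the colouring is linked, and at each vertex only the selected $\infty$-colour can be critical.
\end{proof}

\end{document}
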